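# Stable transports without capacity constraints, and when they are allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haji-Mirsadeghi and Khezeli constructed a balancing transport between any two ergodic random measures on $\mathbb R^d$ of equal intensity. It is stable only relative to a capacity constraint. We remove the constraint. A single measurable, translation-equivariant rule gives, for every jointly stationary pair, a transport that is almost surely stable in the sense of Gale and Shapley. It is balancing when the sample intensities are equal and finite. We determine exactly the source measures for which every stable transport moves the non-common mass by a map. These include all measures vanishing on Lipschitz hypersurfaces. For such sources of finite intensity, the stable transport of a stationary pair is almost surely unique and is the limit of the constrained ones. This settles the question of Haji-Mirsadeghi and Khezeli on stable allocations: for absolutely continuous $\varphi$, a stable allocation to $\psi$ exists if and only if $d\psi/d\varphi\notin(0,1)$ holds $\varphi$-almost everywhere.

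## 1 Introduction

The Palm version of an ergodic random measure $\Psi$ on $\mathbb R^d$ can be obtained by moving the origin to a suitable random point. Such a point is supplied by any translation-equivariant, or *flow-adapted*, kernel that carries a multiple of Lebesgue measure to $\Psi$ [10, 17]. If the kernel is an *allocation*, that is, a map, then no extra randomness is needed. This has motivated the construction of balancing kernels and allocations between two stationary random measures $\Phi$ and $\Psi$.

Hoffman, Holroyd and Peres [9] used the stable marriage of Gale and Shapley [5] to allocate Lebesgue measure to a point process. Haji-Mirsadeghi and Khezeli [8, Theorem 4.8] treated arbitrary ergodic pairs of equal intensity, at the price of requiring that at most $\Phi(A)\Psi(B)$ units of mass travel from $A$ to $B$. Their transport is stable only relative to this capacity, and it cannot be an allocation unless $\Psi$ is discrete. They asked whether a stable allocation always exists when the source is absolutely continuous [8, Open Problem 4.38].

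Balancing allocations have since been found in great generality by Last and Thorisson [18], Huesmann and Müller [11], and Khezeli and Mellick [15]. These constructions give up stability. As far as we know, flow-adapted stable allocations were available only for targets with discrete support [9, 8, 18], and in a one-sided sense on the line [16].

In this paper we

- construct a flow-adapted stable transport, with no capacity, between **arbitrary** jointly stationary random measures (Theorem 4.5);
- find the exact condition on the source under which stable transports are given by maps, and answer the open problem by a necessary and sufficient condition (Theorem 4.8);
- prove that under the same condition the stable transport is almost surely unique, and that the algorithm of [8] converges to it as the capacity tends to infinity (Theorem 4.9).

For instance, every singular ergodic random measure of intensity one has a unique stable allocation from Lebesgue measure, and this allocation is balancing.

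For two probability measures, our notion of stability is that of Greinecker and Kah [7] and of Echenique, Root and Sandomirskiy [4], and existence is known from these works. In [4] stable matchings are obtained as limits of optimal transports and are constructed explicitly on the line. The structure in Theorem 4.8 parallels that of optimal plans for concave costs [6, 19], where the cone argument of Proposition 4.7 is standard. We also borrow the restarted deferred acceptance procedure of Blum, Roth and Rothblum [1], the use of lacunary sections from [15], and the comparison of two extremal solutions from [9, 8].

Section 2 fixes notation and Section 3 explains the difficulty in removing the capacity. The results are stated in Section 4 and proved in Section 5. Section 6 contains examples.

## 2 Preliminaries

Let $M$ be the Polish space of locally finite Borel measures on $\mathbb R^d$ with the vague topology. Write $\mathcal L$ for Lebesgue measure, $B_R(x)$ for a closed ball, and $Q=[0,1)^d$. Translations act by $\theta_z\varphi=\varphi(\cdot+z)$, and likewise on pairs, functions and kernels. A function on $\Omega=M\times M$ is **flow-adapted** if it commutes with every $\theta_z$. Thus all our flow-adapted objects are functions of the two measures alone.

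A **stationary pair** $(\Phi,\Psi)$ is a random element of $\Omega$ with translation-invariant law. If $\mathcal I$ is the invariant $\sigma$-field of $\Omega$, the **sample intensity** of $\Phi$ is $\mathbb E[\Phi(Q)\mid\mathcal I]$. For an ergodic pair it equals the intensity $\mathbb E\Phi(Q)$.

Suppose the law of a random measure $\Lambda$ on $\mathbb R^d\times\mathbb R^d$ is invariant under diagonal translations. Summing over integer translates of $Q$ gives the mass transport principle
$$\mathbb E\Lambda(Q\times\mathbb R^d)=\mathbb E\Lambda(\mathbb R^d\times Q).\tag{2.1}$$

We use two results from descriptive set theory.

**Fact A** (Arsenin–Kunugui [14, Theorem 18.18]). Let $X,Y$ be Polish and let $P\subseteq X\times Y$ be Borel with $\sigma$-compact sections $P_x$. Then $\{x:P_x\ne\emptyset\}$ is Borel, and on it there is a Borel map $q$ with $q(x)\in P_x$.

**Fact B.** There are a Borel set $S\subseteq\Omega$ meeting every orbit and a number $\rho>0$ such that $s\in S$, $\theta_zs\in S$ and $|z|<\rho$ imply $\theta_zs=s$. The orbit relation restricted to $S$ is the union of an increasing sequence of Borel equivalence relations $F_n$ with finite classes.

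The first assertion of Fact B is Kechris's theorem on lacunary sections [13]. For the second, the orbit relation of a Borel action of $\mathbb R^d$ is Borel reducible to a hyperfinite relation ([12, 1.16], see also [2]). A countable Borel equivalence relation with this property is hyperfinite [3].

## 3 Motivation: letting the capacity grow

As in [9, 8], points $x$ on the side of $\varphi$ are *sites* and points $\xi$ on the side of $\psi$ are *centers*.

For $K>0$, the algorithm of [8] applied to $(K\varphi,K\psi)$ produces a *stable constrained density* $f_K$ [8, Theorem 4.13]. This is a measurable function with values in $[0,1]$ such that
$$K\int f_K(x,\xi)\,\psi(d\xi)\le1,\qquad K\int f_K(x,\xi)\,\varphi(dx)\le1 .$$
A site is *unexhausted*, and a center is *unsated*, if the corresponding inequality is strict. Stability means that $f_K(x,\xi)=1$ whenever both of the following hold:

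- $x$ is unexhausted, or $f_K(x,\xi')>0$ for some $\xi'$ with $|x-\xi'|>|x-\xi|$;
- $\xi$ is unsated, or $f_K(x',\xi)>0$ for some $x'$ with $|x'-\xi|>|x-\xi|$.

So a site and a center may prefer each other to their partners, provided the capacity between them is used up.

It is natural to let $K\to\infty$. Limit points exist and are stable (Proposition 4.4). However, a convergent subsequence depends on the realization, and there is no evident way to choose one equivariantly. Averaging the limit points does not work either, since a mixture of stable transports may be unstable (Example 6.1). We shall instead build approximations along which every site only improves. This monotonicity makes averaging harmless.

## 4 Definitions and Main Results

### 4.1 Stable plans

Let $\overline{\mathbb R^d}=\mathbb R^d\cup\{\infty\}$ be the one-point compactification, and put
$$W=(\overline{\mathbb R^d}\times\overline{\mathbb R^d})\setminus\{(\infty,\infty)\}.$$
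The point $\infty$ is fixed by translations and is at infinite distance from every other point. The space $W$ is locally compact, and $(x,\xi)\mapsto|x-\xi|$ is continuous from $W$ to $[0,\infty]$. Convergence of measures on $W$ is vague convergence.

**Definition 4.1.** A **plan** for $(\varphi,\psi)$ is a Radon measure $\pi$ on $W$ with $\pi(A\times\overline{\mathbb R^d})=\varphi(A)$ and $\pi(\overline{\mathbb R^d}\times A)=\psi(A)$ for all Borel $A\subseteq\mathbb R^d$. Mass paired with $\infty$ is unmatched. The plan is **balancing** if it is concentrated on $\mathbb R^d\times\mathbb R^d$. The **empty plan** is $\varphi\otimes\delta_\infty+\delta_\infty\otimes\psi$.

**Definition 4.2.** For $x,\xi\in\mathbb R^d$, the **radii** of a plan are
$$a_\pi(x)=\max\{|x-\xi'|:(x,\xi')\in\operatorname{supp}\pi\},\qquad b_\pi(\xi)=\max\{|x'-\xi|:(x',\xi)\in\operatorname{supp}\pi\},$$
with $\max\emptyset=0$. The plan is **stable** if
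$$\min\{a_\pi(x),b_\pi(\xi)\}\le|x-\xi|\qquad\text{for all }x,\xi\in\mathbb R^d.\tag{4.1}$$

By compactness of $\overline{\mathbb R^d}$, the maxima are attained and the radii are upper semicontinuous.

**Remark 4.3.** Let $\tau$ be a Borel map into $\overline{\mathbb R^d}$, defined $\varphi$-a.e., with $\psi':=\psi-(\tau_*\varphi)|_{\mathbb R^d}\ge0$. It is a *stable allocation* [8, Definition 4.32] if there are no site $x$ and center $\xi$ such that

- $|x-\xi|<|x-\tau(x)|$, and
- either $\xi\in\operatorname{supp}\psi'$, or $\xi=\tau(x')$ for some $x'$ with $|x'-\xi|>|x-\xi|$.

(The first inequality is misprinted in that definition. We orient it as in [8, Section 3].)

The plan $(\mathrm{id},\tau)_*\varphi+\delta_\infty\otimes\psi'$ is then stable, because a violation of (4.1) is an open condition on two points of the support. Conversely, if this plan is stable, then $\tau$ is stable after we discard the null set of $x$ for which $(x,\tau(x))$ is outside the support.

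**Proposition 4.4.** Let $\pi^K$ be the plan for $(\varphi,\psi)$ that equals $Kf_K\cdot(\varphi\otimes\psi)$ on $\mathbb R^d\times\mathbb R^d$. The family $(\pi^K)$ is relatively compact, and each of its limit points as $K\to\infty$ is a stable plan for $(\varphi,\psi)$. In particular, stable plans always exist.

### 4.2 Construction of a flow-adapted stable transport

**Theorem 4.5.** There is a flow-adapted Borel map $\Pi$, assigning a plan to each $(\varphi,\psi)\in\Omega$, such that the following hold for every stationary pair $(\Phi,\Psi)$.

1. The plan $\Pi(\Phi,\Psi)$ is almost surely stable.
2. If the sample intensities are equal and finite, then almost surely this plan is balancing and its radii are bounded on bounded sets. It has the form $\Phi(dx)T(x,d\xi)$, where $T$ is a flow-adapted Markov kernel transporting $\Phi$ to $\Psi$.

The map $\Pi$ does not depend on the law, and no assumption is made on atoms, singular parts or symmetries. The construction uses Borel selections, and we claim stability only almost surely. Theorem 4.9 identifies $\Pi$ explicitly when one of the two measures is mildly regular.

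### 4.3 On allocations

**Definition 4.6.** A Borel set $E\subseteq\mathbb R^d$ is a **ridge** if there are a constant $c\ge0$, a Borel function $t:E\to\mathbb R$, and Borel unit vector fields $e_1,e_2$ on $E$ that are different at every point, such that
$$e_i(x)\cdot(x-x')\le c|x-x'|^2+(t(x)-t(x'))^+\qquad(x,x'\in E,\ i=1,2).\tag{4.2}$$
A measure is **ridge-free** if it vanishes on every ridge.

In particular, (4.2) says that the set $\{t\ge t(x)\}$ has exterior tangent balls at $x$ in two different directions. Below, a Lipschitz hypersurface is the graph of a Lipschitz function over some hyperplane. For $d=1$ it is a point.

**Proposition 4.7.** A measure that vanishes on all Lipschitz hypersurfaces is ridge-free. For $d\le2$ the converse holds.

Let $g=d\psi/d\varphi$ be the density of the part of $\psi$ that is absolutely continuous with respect to $\varphi$. Then $\varphi\wedge\psi=\min(g,1)\varphi$ and $(\varphi-\psi)^+=(1-g)^+\varphi$. These two measures are mutually singular exactly when
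$$\varphi(\{0<g<1\})=0.\tag{4.3}$$
This holds, for example, when $\varphi\perp\psi$.

**Theorem 4.8.** For any pair $(\varphi,\psi)$, condition (4.3) is necessary for the existence of a stable allocation. For $\varphi\in M$ the following are equivalent.

1. $\varphi$ is ridge-free.
2. For every $\psi\in M$ and every stable plan $\pi$ for $(\varphi,\psi)$, there is a Borel map $\tau:\mathbb R^d\to\overline{\mathbb R^d}$ with
$$\pi|_{\mathbb R^d\times\overline{\mathbb R^d}}=(\mathrm{id},\mathrm{id})_*(\varphi\wedge\psi)+(\mathrm{id},\tau)_*(\varphi-\psi)^+ .$$
3. A stable allocation exists for every $\psi\in M$ satisfying (4.3).

Absolutely continuous measures are ridge-free. So the answer to [8, Open Problem 4.38] is negative in general, and the failure of (4.3) is the only obstruction.

### 4.4 Uniqueness and the limit of large capacity

**Theorem 4.9.**

1. If $\varphi$ is ridge-free and one of $\varphi,\psi$ is finite, there is exactly one stable plan for $(\varphi,\psi)$.
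2. Let $(\Phi,\Psi)$ be a stationary pair such that $\Phi$ has finite intensity and is almost surely ridge-free. Almost surely, $\Pi(\Phi,\Psi)$ is the only stable plan for $(\Phi,\Psi)$, and $\pi^K\to\Pi(\Phi,\Psi)$ as $K\to\infty$.

Uniqueness here is among all stable plans, flow-adapted or not. Hence the plan also commutes with isometries, with dilations, and with multiplication of both measures by a constant. By symmetry, the hypotheses may be placed on the target instead.

**Corollary 4.10.** Let $(\Phi,\Psi)$ be ergodic with equal, positive and finite intensities, and let $\Phi$ be almost surely ridge-free. A flow-adapted stable balancing allocation $\tau$ exists if and only if (4.3) holds almost surely. It is then unique up to $\Phi$-null sets.

In particular, if $\Phi$ is a multiple of $\mathcal L$ and $\Psi$ is singular, then $\theta_{\tau(0)}\Psi$ is a Palm version of $\Psi$ by [17]. The existence of some non-randomized shift of this kind is known [11, 15]. The corollary gives a canonical one.

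## 5 Proofs

### 5.1 Existence

Let $r:\mathbb R^d\to[0,\infty]$ be continuous. We think of $r(\xi)$ as the largest distance that $\xi$ accepts. Call a plan $\pi$ **$r$-stable** if

- **(S1)** $|x-\xi|\le r(\xi)$ for all $(x,\xi)\in\operatorname{supp}\pi$ with $x,\xi\ne\infty$;
- **(S2)** $\min\{a_\pi(x),b_\pi(\xi),r(\xi)\}\le|x-\xi|$ for all $x,\xi\in\mathbb R^d$.

Stability is the case $r\equiv\infty$, and the empty plan is $0$-stable. Condition (S2) fails exactly when the support contains points $(x,\xi')$ and $(x',\xi)$ with $x,\xi\ne\infty$ and
$$|x-\xi|<\min\{|x-\xi'|,|x'-\xi|,r(\xi)\}.\tag{5.1}$$
Violations of (S1) and (S2) are open conditions. It therefore suffices to exclude them on any set on which $\pi$ is concentrated.

**Lemma 5.1.** A sequence of plans with convergent marginals has a convergent subsequence, whose limit has the limiting marginals. Limits preserve $r$-stability. They also preserve the inequality $a_\pi\le a$, for any fixed upper semicontinuous $a\ge0$.

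*Proof.* The sets $(B_R(0)\times\overline{\mathbb R^d})\cup(\overline{\mathbb R^d}\times B_R(0))$ are compact, and every compact subset of $W$ lies in one of them. This gives the first claim. If $\pi_k\to\pi$, each point of $\operatorname{supp}\pi$ is a limit of points of $\operatorname{supp}\pi_k$. This gives the second. Finally, $a_\pi\le a$ says that $\pi$ is concentrated on the closed set $\{(x,\xi):x=\infty\text{ or }|x-\xi|\le a(x)\}$. ∎

*Proof of Proposition 4.4.* Relative compactness follows from Lemma 5.1. Suppose a limit point $\pi$ satisfies $|x_0-\xi_0|<t<\min\{a_\pi(x_0),b_\pi(\xi_0)\}$. Choose bounded open sets $U\ni x_0$ and $V\ni\xi_0$ with $|x-\xi|<t$ on $U\times V$. The open subsets $\{x\in U,|x-\xi|>t\}$ and $\{\xi\in V,|x-\xi|>t\}$ of $W$ have positive $\pi$-measure. So both have $\pi^K$-measure at least some $\delta>0$, for arbitrarily large $K$.

Let $U_K$ consist of the sites of $U$ that are unexhausted or send positive mass farther than $t$, and define $V_K\subseteq V$ symmetrically. Then $\varphi(U_K)\ge\delta$ and $\psi(V_K)\ge\delta$. Stability of $f_K$ gives $f_K=1$ on $U_K\times V_K$. Hence $\varphi(U)\ge K\delta^2$, which is false for large $K$. ∎

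The next lemma says that when the centers accept longer distances, stability can be restored without hurting any site and without breaking any translation symmetry.

**Lemma 5.2.** Let $H$ be a closed subgroup of $\mathbb R^d$. Let $r\le r'$ be continuous and $H$-invariant, with $r$ bounded. If $\pi$ is an $H$-invariant $r$-stable plan, there is an $H$-invariant $r'$-stable plan $\pi'$ with the same marginals and with $a_{\pi'}\le a_\pi$.

*Proof.* Fix a Haar measure on $H$. For $w=(x,\xi)\in W$, let $m_w$ be its image under $h\mapsto(x+h,\xi+h)$. By (S1), $\pi$ lives on the three disjoint closed sets
$$\{|x-\xi|\le\sup r\},\qquad\mathbb R^d\times\{\infty\},\qquad\{\infty\}\times\mathbb R^d .$$
Each is a closed subset of a Euclidean space on which $H$ acts by translations. On each of them, $\pi$ is therefore the integral of the orbit measures $m_w$ against a Radon measure on the quotient by $H$. Approximate these three Radon measures by $1/k$ times finite sums of Dirac masses in their supports. This gives plans
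$$\pi_k=\frac1k\sum_{i=1}^{N_k}m_{(x_i,\xi_i)}\longrightarrow\pi,\qquad(x_i,\xi_i)\in\operatorname{supp}\pi,$$
where repetitions are allowed.

Fix $k$ and form a finite market. Its sites are the indices $i$ with $x_i\ne\infty$, and its centers are the indices $j$ with $\xi_j\ne\infty$. The cost of a pair is $c(i,j)=\operatorname{dist}(\xi_j-x_i,H)$. Initially, site $i$ is matched to center $i$ whenever both exist. Let $\alpha_i$ and $\beta_j$ be the current costs of site $i$ and center $j$, equal to $\infty$ if unmatched. We maintain the following properties:
$$\alpha_i\le a_\pi(x_i);\qquad \beta_j\le r'(\xi_j)\ \text{ and }\ c(i,j)\ge\min\{\alpha_i,\beta_j\}\quad\text{for all $i$ and all matched $j$}.\tag{5.2}$$
They hold initially. Indeed, a matched center has $\beta_j\le|x_j-\xi_j|\le\min\{b_\pi(\xi_j),r(\xi_j)\}$, and (S2) applies to $x_i+h$ and $\xi_j$ for every $h\in H$.

Suppose that for some unmatched center $j$ the set $\{i:c(i,j)<\min\{\alpha_i,r'(\xi_j)\}\}$ is nonempty. Match $j$ to a cheapest site $i$ in this set, and release the former partner of $i$, if any. Then $\alpha_i$ strictly decreases and the costs of the other sites do not change. So (5.2) persists for the other matched centers, and it holds for $j$ by the choice of $i$. Since costs take finitely many values, the procedure stops. At that time
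$$c(i,j)\ge\min\{\alpha_i,\beta_j,r'(\xi_j)\}\qquad\text{for all }i,j.\tag{5.3}$$

Represent a matched pair $(i,j)$ by $k^{-1}m_{(x_i,\xi_j-h)}$, where $h\in H$ attains the distance $c(i,j)$. Represent unmatched indices by $k^{-1}m_{(x_i,\infty)}$ and $k^{-1}m_{(\infty,\xi_j)}$. The sum $\pi_k'$ of these measures is $H$-invariant and has the marginals of $\pi_k$. Points of $x_i+H$ and $\xi_j+H$ are at distance at least $c(i,j)$. So (5.2) and (5.3) show that $\pi'_k$ is $r'$-stable and $a_{\pi'_k}\le a_\pi$. By Lemma 5.1, a limit point of $(\pi'_k)$ is as required. ∎

*Proof of Theorem 4.5.*

**Step 1: cells.** Take $S$ and $F_n$ from Fact B, and fix a Borel linear order on $S$. Let $\omega\in\Omega$ and $H_\omega=\{z:\theta_z\omega=\omega\}$. For each $s\in S$ in the orbit of $\omega$, the set $Z_s=\{z:\theta_z\omega=s\}$ is a coset of the closed group $H_\omega$. Distinct sets $Z_s$ are at distance at least $\rho$, so a bounded set meets only finitely many of them.

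For $\xi\in\mathbb R^d$, let $s(\xi)$ be the least $s$ that minimizes $\operatorname{dist}(\xi,Z_s)$. Say that $x$ and $\xi$ are in the same *$n$-cell* if $s(x)\,F_n\,s(\xi)$. For $n\ge1$ put
$$D(\xi)=\operatorname{dist}(\xi,Z_{s(\xi)}),\qquad D_n(\xi)=\min\{\operatorname{dist}(\xi,Z_s):(s,s(\xi))\notin F_n\},$$
$$r_n=\min\{n,(D_n-D)/3\},$$
with $\min\emptyset=\infty$. Put $r_0=0$.

The numbers $D(\xi)$ and $D_n(\xi)$ are the two smallest among the distances from $\xi$ to the sets $\bigcup_{s\in G}Z_s$, where $G$ runs over the $F_n$-classes in the orbit. Hence $r_n$ is $1$-Lipschitz. It is bounded and $H_\omega$-invariant. Any finitely many $s$ in the orbit are eventually $F_n$-equivalent, so $r_n\uparrow\infty$, locally uniformly. The triangle inequality gives
$$|x-\xi|\le r_n(\xi)\quad\Longrightarrow\quad x\text{ and }\xi\text{ are in the same $n$-cell}.\tag{5.4}$$
The cells and the functions $r_n$ are flow-adapted. They are Borel, because the points of $S$ in the orbit of $\omega$ can be enumerated by Borel functions of $\omega$ (Lusin–Novikov [14, Theorem 18.10]).

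**Step 2: improving plans.** We construct flow-adapted Borel maps $\pi_n$ such that $\pi_n(\omega)$ is an $r_n$-stable plan for $\omega$ and $a_{\pi_n}\le a_{\pi_{n-1}}$. Let $\pi_0$ be the empty plan.

Given $\pi_{n-1}$, let $P_n(\omega)$ be the set of $H_\omega$-invariant $r_n$-stable plans $\pi$ for $\omega$ with $a_\pi\le a_{\pi_{n-1}(\omega)}$. The plan $\pi_{n-1}(\omega)$ is $H_\omega$-invariant because it is flow-adapted. So $P_n(\omega)$ is nonempty by Lemma 5.2, and compact by Lemma 5.1. Also $P_n(\theta_z\omega)=\theta_zP_n(\omega)$.

The set $\{(\omega,\pi):\pi\in P_n(\omega)\}$ is Borel. Indeed, being a plan for $\omega$ is a closed condition, and the relation $w\in\operatorname{supp}\pi$ is Borel. A failure of any other requirement is witnessed by a vector $z$, or by one or two points of the support. The witnesses form a Borel set with $\sigma$-compact sections, so Fact A applies. Fact A also gives a Borel choice $q_n(\omega)\in P_n(\omega)$, which need not be flow-adapted.

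For an $n$-cell $C$, let $s_C$ be the least element of the corresponding $F_n$-class. For $z\in Z_{s_C}$ put
$$\pi^C=\theta_{-z}\,q_n(s_C)\in P_n(\omega).$$
This does not depend on $z$, because $q_n(s_C)$ is invariant under $H_{s_C}=H_\omega$. With $W_C=W\cap(C\cup\{\infty\})^2$, define
$$\pi_n(\omega)=\sum_C\pi^C|_{W_C}.$$
This is Borel and flow-adapted. By (S1) and (5.4), no $\pi^C$ joins two different cells, so $\pi_n(\omega)$ has the correct marginals.

The plan $\pi_n(\omega)$ is concentrated on $\bigcup_C(W_C\cap\operatorname{supp}\pi^C)$. This yields (S1) and $a_{\pi_n}\le a_{\pi_{n-1}}$. If two points of this set satisfied (5.1) with $r=r_n$, then by (5.4) they would lie in the same $W_C$. That contradicts the $r_n$-stability of $\pi^C$. So $\pi_n(\omega)$ is $r_n$-stable.

**Step 3: limits of averages are stable.** Fix $\omega$. Suppose that $\gamma_l$ is a finite convex combination of the plans $\pi_k(\omega)$ with $k\ge l$, and that $\gamma_l\to\gamma$. For $l\ge n$ we have $a_{\gamma_l}\le a_{\pi_n}$. By Lemma 5.1, $a_\gamma\le a_{\pi_n}$ for every $n$.

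If $\gamma$ is unstable, there are $x\in\mathbb R^d$ and $(x',\xi)\in\operatorname{supp}\gamma$ with $|x-\xi|<\min\{a_\gamma(x),|x'-\xi|\}$. Choose $k_l\ge l$ and $(x'_l,\xi_l)\in\operatorname{supp}\pi_{k_l}$ converging to $(x',\xi)$. For large $l$,
$$|x-\xi_l|<\min\{a_{\pi_{k_l}}(x),\ |x_l'-\xi_l|,\ r_{k_l}(\xi_l)\}.$$
This contradicts (S2) for $\pi_{k_l}$. Hence $\gamma$ is stable.

**Step 4: convergent averages.** Choose functions $f_1,f_2,\ldots\in C_c(W)$ with $|f_j|\le1$ that separate Radon measures. Let $A_j$ be a ball such that every point of $\operatorname{supp}f_j$ has a coordinate in $A_j$. For a plan $\pi$ for $(\varphi,\psi)$ put
$$u(\pi)=\Big(\frac{2^{-j}\int f_j\,d\pi}{1+\varphi(A_j)+\psi(A_j)}\Big)_{j\ge1}\in\ell^2 .$$
Then $\|u\|\le1$. On the compact convex set of plans with given marginals, $u$ is an affine homeomorphism onto its image.

Let $\mathcal C_n$ be the countable set of finite rational convex combinations of the maps $\pi_k$, $k\ge n$. Fix an enumeration of $\mathcal C_1$. For $\gamma\in\mathcal C_1$ define
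$$N(\gamma)(\omega)=\limsup_{R\to\infty}\frac1{\mathcal L(B_R(0))}\int_{B_R(0)}\|u(\gamma(\theta_z\omega))\|^2\,dz .$$
This is an invariant Borel function of $\omega$. Under any stationary law it equals $\mathbb E[\|u(\gamma)\|^2\mid\mathcal I]$ almost surely, by the ergodic theorem.

The functions $v_n=\inf_{\gamma\in\mathcal C_n}N(\gamma)$ increase to a limit $v\le1$. Let $n_l$ be the least $n\ge l$ with $v_n\ge v-4^{-l}$. Let $\gamma_l$ be the first element of $\mathcal C_{n_l}$ with $N(\gamma_l)\le v+4^{-l}$. These choices are invariant Borel functions of $\omega$. Since $n_{l+1}\ge n_l$, the midpoint of $\gamma_l$ and $\gamma_{l+1}$ lies in $\mathcal C_{n_l}$. Under any stationary law, the parallelogram identity gives
$$\mathbb E\big[\|u(\gamma_l)-u(\gamma_{l+1})\|^2\mid\mathcal I\big]\le4(v+4^{-l})-4(v-4^{-l})=8\cdot4^{-l}.$$
Thus $\sum_l\|u(\gamma_l)-u(\gamma_{l+1})\|<\infty$ almost surely, and $\gamma_l$ converges.

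Let $\Pi(\omega)$ be the limit when it exists, and the empty plan otherwise. This map is Borel and flow-adapted, and Step 3 proves part 1.

**Step 5: balance.** Write $\pi=\Pi(\Phi,\Psi)$. Let $E_k$ be the invariant event that $\pi$ is stable, that it charges $\mathbb R^d\times\{\infty\}$, and that the common sample intensity is at most $k$. On $E_k$, (4.1) shows that $\pi$ does not charge $\{\infty\}\times\mathbb R^d$. By (2.1),
$$\mathbb E[1_{E_k}\pi(Q\times\{\infty\})]=\mathbb E[1_{E_k}\Phi(Q)]-\mathbb E[1_{E_k}\pi(\mathbb R^d\times Q)]=\mathbb E[1_{E_k}(\Phi(Q)-\Psi(Q))]=0 .$$
By stationarity $\mathbb P(E_k)=0$ for every $k$. The same argument applies to centers, so $\pi$ is almost surely balancing.

Let $T(x,\cdot)$ be the weak limit of $\pi(B_{1/k}(x)\times\cdot)/\Phi(B_{1/k}(x))$ when this exists as a probability measure on $\mathbb R^d$, and $\delta_x$ otherwise. This kernel is Borel and flow-adapted. It disintegrates $\pi$ by the Besicovitch differentiation theorem.

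**Step 6: bounded radii.** The set $Z=\{b_\pi=\infty\}$ is closed and flow-adapted. By Poincaré recurrence the following holds almost surely: if $Z$ meets an integer translate of $Q$, then it meets infinitely many translates of that cube in each of the $2d$ coordinate directions. So $Z$ is empty or is contained in no half-space.

Suppose $\xi\in Z$, so that $(\infty,\xi)\in\operatorname{supp}\pi$. Since $\pi$ is balancing, there are finite points $(x_k,\xi_k)\in\operatorname{supp}\pi$ with $\xi_k\to\xi$, $|x_k|\to\infty$ and $x_k/|x_k|\to e$ for some unit vector $e$. Choose $\eta\in Z$ with $e\cdot\eta>e\cdot\xi$. Then
$$|x_k-\eta|-|x_k-\xi_k|\to e\cdot(\xi-\eta)<0,$$
so $(x_k,\eta)$ violates (4.1) for large $k$. Thus $b_\pi$ is finite. Being upper semicontinuous, it is bounded on bounded sets. The same argument applies to $a_\pi$. ∎

### 5.2 Allocations

*Proof of Proposition 4.7.* Let $E$ be a ridge. It is a countable union of pieces with the following property. There are unit vectors $u_1\ne u_2$ such that, with $\kappa=|u_1-u_2|/2$, we have $|e_i(x)-u_i|\le\kappa/4$ and $c|x-x'|\le\kappa/4$ for all $x,x'$ in the piece.

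Take distinct $x,x'$ in one piece, labelled so that $t(x)\le t(x')$, and put $v=(x-x')/|x-x'|$. By (4.2), $u_i\cdot v\le\kappa/2$ for $i=1,2$. The unit vector $w=(u_1-u_2)/(2\kappa)$ satisfies $u_1\cdot w=u_2\cdot(-w)=\kappa$. So $|v-w|\ge\kappa/2$ and $|v+w|\ge\kappa/2$. The piece is therefore a Lipschitz graph over a subset of $w^\perp$, and it extends to a Lipschitz hypersurface.

For the converse, a point of $\mathbb R$ is a ridge. In $\mathbb R^2$, the graph of an $L$-Lipschitz function of the first coordinate satisfies (4.2) with $c=0$, $t(x)=2x_1$ and $e_{1,2}=(L,\pm1)/\sqrt{1+L^2}$. ∎

**Lemma 5.3.** Let $\pi$ be a stable plan for $(\varphi,\psi)$, and let $\pi^\circ$ be its restriction to $\{x\ne\xi\}$. Then $\pi^\circ$ is a stable plan for $((\varphi-\psi)^+,(\psi-\varphi)^+)$, and $\pi=(\mathrm{id},\mathrm{id})_*(\varphi\wedge\psi)+\pi^\circ$.

*Proof.* The plan $\pi^\circ$ is stable because its support is contained in that of $\pi$. Its marginals satisfy $\varphi^\circ-\psi^\circ=\varphi-\psi$ on bounded sets. They are concentrated on $\{a_\pi>0\}$ and $\{b_\pi>0\}$ respectively, and these sets are disjoint by (4.1) with $x=\xi$. So they form the Jordan decomposition of $\varphi-\psi$. ∎

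The next lemma shows that the ties which matter occur only on ridges.

**Lemma 5.4.** Let $\varphi$ be ridge-free, and let $\pi,\pi'$ be stable plans with arbitrary marginals. For $\varphi$-a.e. $x$ the following hold.

- (a) For every $\xi$ with $0<|x-\xi|<a_\pi(x)$, we have $b_\pi(\xi)<|x-\xi|$.
- (b) If $(x,\xi_1)\in\operatorname{supp}\pi$, $(x,\xi_2)\in\operatorname{supp}\pi'$ and $|x-\xi_1|=|x-\xi_2|=a_\pi(x)=a_{\pi'}(x)$, then $\xi_1=\xi_2$.

*Proof.* If $\xi=x-\ell e$ with $|e|=1$, then
$$|x'-\xi|^2=\ell^2-2\ell\,e\cdot(x-x')+|x-x'|^2.\tag{5.5}$$

(a) Suppose the claim fails at $x$ for $\xi=x-\ell e$. Choose rationals with $0<\varepsilon\le\ell<s\le a_\pi(x)$, and let $A$ be the closed set $\{a_\pi\ge s\}$. For $x'\in A$, stability gives $|x'-\xi|\ge\min\{s,b_\pi(\xi)\}\ge\ell$. By (5.5),
$$e\cdot(x-x')\le|x-x'|^2/(2\varepsilon)\qquad\text{for all }x'\in A.$$
For fixed $\varepsilon$ and $s$, the set $E$ of points $x\in A$ admitting such a unit vector is closed. Fact A gives a Borel choice $e(x)$.

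For any unit vector $u$, the constant field $u$ satisfies (4.2) with $t(x)=u\cdot x$. So $E\cap\{e\ne u\}$ is a ridge, with the fields $e$ and $u$. Using two different vectors $u$, we see that $E$ is a union of two ridges. Hence $\varphi(E)=0$.

(b) The claim is trivial when the common distance is $0$ or $\infty$. Let $E$ be the set where it fails and $\varepsilon\le a_\pi(x)<\infty$. By Fact A, $E$ is Borel and $\xi_1\neq\xi_2$ can be chosen as Borel functions on $E$. Put $t=a_\pi=a_{\pi'}$ on $E$, and $e_i(x)=(x-\xi_i(x))/t(x)$. For $x,x'\in E$,
$$\min\{t(x),t(x')\}\le|x'-\xi_i(x)|\le t(x)-e_i(x)\cdot(x-x')+\frac{|x-x'|^2}{2\varepsilon}.$$
The first inequality is the stability of $\pi$ for $i=1$, and of $\pi'$ for $i=2$. The second follows from (5.5) and $\sqrt{\ell^2+h}\le\ell+h/(2\ell)$. Together they give (4.2). So $E$ is a ridge for every $\varepsilon>0$. ∎

**Lemma 5.5.** Let $\varphi$ be ridge-free, let $\varphi\perp\psi$, and let $\pi$ be a stable plan for $(\varphi,\psi)$. There is a Borel map $\tau$ with $\pi|_{\mathbb R^d\times\overline{\mathbb R^d}}=(\mathrm{id},\tau)_*\varphi$ and $|x-\tau(x)|=a_\pi(x)>0$ for $\varphi$-a.e. $x$. Two stable plans for $(\varphi,\psi)$ coincide if their site radii $a$ agree $\varphi$-a.e.

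*Proof.* For $x\in\operatorname{supp}\varphi$, use Fact A to choose $\tau(x)$ with $(x,\tau(x))\in\operatorname{supp}\pi$ and $|x-\tau(x)|=a_\pi(x)$. Let $x$ satisfy Lemma 5.4 with $\pi'=\pi$, and let $(x,\xi)\in\operatorname{supp}\pi$ with $\xi\ne x$. Either $\xi=\infty$ or $b_\pi(\xi)\ge|x-\xi|$. In both cases $|x-\xi|=a_\pi(x)$, using (a) in the second. Then (b) gives $\xi=\tau(x)$.

Since $\varphi\perp\psi$, the plan does not charge the diagonal, and the first claim follows. The second follows from (b), since the unmatched part of $\psi$ is determined by $\tau$. ∎

*Proof of Theorem 4.8.* Let $\tau$ be a stable allocation. By Lemma 5.3, $\varphi\wedge\psi$ is the restriction of $\varphi$ to $\{x:\tau(x)=x\}$. This forces (4.3).

The implication $1\Rightarrow2$ follows from Lemmas 5.3 and 5.5. For $2\Rightarrow3$, take a stable plan from Proposition 4.4. Under (4.3), its two parts live on disjoint sets of sites, so it is given by a single map. This map is a stable allocation by Remark 4.3.

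For $3\Rightarrow1$, suppose $\varphi(E)>0$ for a ridge $E$. Fix $\varepsilon>0$ with $4c\varepsilon<1$. By Lusin's theorem, after shrinking $E$ and adding a constant to $t$, we may assume that $E$ is compact, that $t,e_1,e_2$ are continuous, and that $0\le t\le\varepsilon/2$. Put
$$\ell(x)=\varepsilon+2t(x)\in[\varepsilon,2\varepsilon],\qquad y_i(x)=x-\ell(x)e_i(x).$$
For distinct $x,x'\in E$, (5.5) and (4.2) give
$$|x'-y_i(x)|^2>\ell(x)^2-\ell(x)(\ell(x)-\ell(x'))^+=\ell(x)\min\{\ell(x),\ell(x')\}.$$
Therefore
$$|x'-y_i(x)|>\min\{\ell(x),\ell(x')\}.\tag{5.6}$$

It follows that the points $y_i(x)$ lie outside $E$. They are also distinct: an equality $y_i(x)=y_j(x')$ with $x\ne x'$ would make both $\ell(x)$ and $\ell(x')$ exceed their minimum. Let $Y$ be the compact set of these points, and define the continuous map $p:Y\to E$ by $p(y_i(x))=x$. Put
$$\mu=\varphi|_E,\qquad\nu=\tfrac12(y_1)_*\mu+\tfrac12(y_2)_*\mu,\qquad\psi=\varphi|_{E^c}+\nu .$$
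Then $(\varphi-\psi)^+=\mu$, $(\psi-\varphi)^+=\nu$ and $\varphi\wedge\psi=\varphi|_{E^c}$, so (4.3) holds. We show that every stable plan $\pi$ for $(\mu,\nu)$ equals $(p,\mathrm{id})_*\nu$. This plan splits each site in two, so by Lemma 5.3 the pair $(\varphi,\psi)$ has no stable allocation.

The measures $\mu$ and $\nu$ have the same finite mass, and a stable plan cannot leave mass unmatched on both sides. So $\pi$ is supported in $E\times Y$. For $(x,\xi)\in\operatorname{supp}\pi$ write $z=p(\xi)$. Under $\pi$, both $x$ and $z$ have distribution $\mu$. Let
$$A=\{x\in E:a_\pi(x)>\ell(x)\},\qquad B=\{x\in E:\max_i b_\pi(y_i(x))>\ell(x)\}.$$

Suppose $z\in A$. Stability at $(z,\xi)$ gives $|x-\xi|\le b_\pi(\xi)\le\ell(z)$. By (5.6), either $x=z$ or $\ell(x)<|x-\xi|\le\ell(z)$. In both cases $x\in A$. The sets $\{z\in A\}\subseteq\{x\in A\}$ have the same $\pi$-measure, so they agree a.e. Hence
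$$\int_{\{z\in A\}}(\ell(z)-\ell(x))\,d\pi=0,$$
and $x=z$ a.e. on $\{x\in A\}$.

Suppose $x\in B$. Stability gives $|x-\xi|\le a_\pi(x)\le\ell(x)$. So either $x=z$ or $\ell(z)<|x-\xi|\le\ell(x)$, and in both cases $z\in B$. As before, $x=z$ a.e. on $\{z\in B\}$.

Finally, (5.6) shows that $x\ne z$ implies $x\in A$ or $z\in B$. Thus $x=p(\xi)$ holds $\pi$-a.e., as claimed. ∎

### 5.3 Uniqueness

**Lemma 5.6.** Let $\varphi_1\le\varphi_2$ and $\psi_2\le\psi_1$, where $\varphi_2$ is ridge-free and $\varphi_2\perp\psi_1$. Let $\pi_i$ be a stable plan for $(\varphi_i,\psi_i)$, with radii $a_i,b_i$ and map $\tau_i$ as in Lemma 5.5. Let $\mu$ be the restriction of $\varphi_1$ to $\{a_2<a_1\}$. Put $h=e^{-b_1}$ on $\mathbb R^d$ and $h(\infty)=0$. Then
$$(\tau_2)_*\mu\le(\tau_1)_*\mu,\qquad\text{while}\qquad h\circ\tau_2>h\circ\tau_1\quad\mu\text{-a.e.}\tag{5.7}$$
In particular, if $\varphi_1$ or $\psi_2$ is finite, then $a_1\le a_2$ holds $\varphi_1$-a.e.

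*Proof.* For $\mu$-a.e. $x$ we have $0<|x-\tau_2(x)|=a_2(x)<a_1(x)$. So $\tau_2(x)\ne\infty$, and Lemma 5.4(a) for $\pi_1$ gives
$$b_1(\tau_2(x))<a_2(x)\le b_2(\tau_2(x)).$$
On the other hand, either $\tau_1(x)=\infty$ or $b_1(\tau_1(x))\ge a_1(x)>a_2(x)$. This proves the second part of (5.7). It also shows that $(\tau_2)_*\mu$ is concentrated on $C=\{b_1<b_2\}$.

Let $D\subseteq C$ be a bounded Borel set, and put $N=\tau_1^{-1}(D)\cap\{a_1\le a_2\}$. Since $b_1$ is finite on $D$, the plan $\pi_1$ leaves no center mass in $D$ unmatched. Hence
$$\psi_1(D)=\mu(\tau_1^{-1}D)+\varphi_1(N).$$
For $\varphi_1$-a.e. $x\in N$ we have $|x-\tau_1(x)|\le b_1(\tau_1(x))<b_2(\tau_1(x))$. Stability of $\pi_2$ then gives $a_2(x)\le|x-\tau_1(x)|=a_1(x)$. So $a_1(x)=a_2(x)$, and Lemma 5.4(b) gives $\tau_2(x)=\tau_1(x)\in D$. Therefore
$$\mu(\tau_2^{-1}D)+\varphi_1(N)\le\varphi_2(\tau_2^{-1}D)\le\psi_2(D)\le\psi_1(D).$$
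Subtracting the finite quantity $\varphi_1(N)$ proves the first part of (5.7).

If $\varphi_1$ or $\psi_2$ is finite, then so is $\mu$. Integrating $h$ in (5.7) now forces $\mu=0$. ∎

*Proof of Theorem 4.9.* By Lemma 5.3 it suffices to prove uniqueness for the two parts of the Jordan decomposition. These are flow-adapted Borel functions of the pair. So we may assume that the two measures are mutually singular.

Part 1 follows from Lemma 5.6, applied to two stable plans in both orders, and Lemma 5.5.

For part 2, first fix a mutually singular pair $(\varphi,\psi)$ with $\varphi$ ridge-free. By Proposition 4.4, Lemma 5.1 and Fact A, there is a Borel map $q$ that chooses a stable plan for each element of $\Omega$. Let
$$\pi_n^-=q(\varphi|_{B_n(0)},\psi),\qquad\pi_n^+=q(\varphi,\psi|_{B_n(0)}).$$
Let $\pi^-$ and $\pi^+$ be limit points of these two sequences. By Lemma 5.1 they are stable plans for $(\varphi,\psi)$.

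For $0\le f\in C_c(\mathbb R^d)$, the functional $J_f(\pi)=\int f(x)e^{-|x-\xi|}\,d\pi$ is vaguely continuous. By Lemma 5.5 it equals $\int fe^{-a_\pi}d\varphi$ for every stable plan $\pi$ for $(\varphi,\psi)$. The same formula holds for $\pi_n^\pm$ once $\operatorname{supp}f\subseteq B_n(0)$. For such $n$, Lemma 5.6 gives $J_f(\pi_n^+)\le J_f(\pi)\le J_f(\pi_n^-)$. Passing to the limit,
$$a_{\pi^-}\le a_\pi\le a_{\pi^+}\quad\varphi\text{-a.e., for every stable plan $\pi$ for $(\varphi,\psi)$.}\tag{5.8}$$
By Lemma 5.5, property (5.8) determines $\pi^-$ and $\pi^+$. So they commute with translations. They are also the limits of the full sequences, and hence measurable.

Now apply Lemma 5.6 to the stationary pair, with $\pi_1=\pi^+$ and $\pi_2=\pi^-$. Apply (2.1) to the measures $1_{\{a_2<a_1\}}(x)h(\xi)\,\pi_i(dx,d\xi)$ on $\mathbb R^d\times\mathbb R^d$. Together with the first part of (5.7), this gives
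$$\mathbb E\int_Qh\circ\tau_2\,d\mu=\mathbb E\int_Qh\,d(\tau_2)_*\mu\le\mathbb E\int_Qh\,d(\tau_1)_*\mu=\mathbb E\int_Qh\circ\tau_1\,d\mu<\infty .$$
The second part of (5.7) then gives $\mu(Q)=0$ almost surely. By stationarity, $\mu=0$ almost surely. By (5.8) and Lemma 5.5, the stable plan is almost surely unique. It equals $\Pi(\Phi,\Psi)$ by Theorem 4.5, and it is the limit of $\pi^K$ by Proposition 4.4. ∎

*Proof of Corollary 4.10.* Necessity is part of Theorem 4.8. If (4.3) holds almost surely, Theorem 4.8 shows that the kernel $T(x,\cdot)$ of Theorem 4.5 is a Dirac mass for $\Phi$-a.e. $x$. Its location $\tau(x)$ is flow-adapted and balancing, and it is stable by Remark 4.3. Uniqueness follows from Theorem 4.9. ∎

## 6 Examples

**Example 6.1 (mixtures).** On the line, let $\varphi=\delta_0+\delta_2+\delta_4$ and $\psi=\delta_1+\delta_3+\delta_5$. The matchings $(0,2,4)\mapsto(3,1,5)$ and $(0,2,4)\mapsto(1,5,3)$ are both stable. Their average has $a(2)=b(3)=3>|2-3|$, so it is unstable.

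**Example 6.2 (non-uniqueness).** Let $U$ be uniform on $[0,1]$, and let $\Phi$ and $\Psi$ be the counting measures on $\mathbb Z+U$ and $\mathbb Z+U+\frac12$. Both shifts $x\mapsto x\pm\frac12$ are stable. So the regularity assumption cannot be dropped from Theorem 4.9.

**Example 6.3 (no stable allocation).** Let $\Phi=\mathcal L$, and let $\Psi$ have density $g(x)=1+\frac12\sin2\pi(x_1+U)$. This pair is ergodic and both intensities are one. In the unique stable plan, a site with $g(x)<1$ keeps the fraction $g(x)$ in place and sends the rest to one other point. There is no stable allocation, although both measures have smooth densities.

**Example 6.4 (singular targets).** Let $\Phi=\mathcal L$. Let $\Psi$ be an ergodic purely atomic measure with dense support, or the surface measure of an ergodic hyperplane process, normalized to have intensity one. Then $g=0$. Corollary 4.10 gives a unique stable allocation, and it is balancing. By Theorem 4.5, up to null sets, bounded sets have bounded images and bounded preimages under it.

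## References

[1] Y. Blum, A. E. Roth and U. G. Rothblum. Vacancy chains and equilibration in senior-level labor markets. *J. Econom. Theory* 76 (1997).

[2] M. R. Cotton. Abelian group actions and hypersmooth equivalence relations. arXiv:1910.08621.

[3] R. Dougherty, S. Jackson and A. S. Kechris. The structure of hyperfinite Borel equivalence relations. *Trans. Amer. Math. Soc.* 341 (1994).

[4] F. Echenique, J. Root and F. Sandomirskiy. Stable matching as transport: a welfarist perspective on market design. arXiv:2402.13378.

[5] D. Gale and L. S. Shapley. College admissions and the stability of marriage. *Amer. Math. Monthly* 69 (1962).

[6] W. Gangbo and R. J. McCann. The geometry of optimal transportation. *Acta Math.* 177 (1996).

[7] M. Greinecker and C. Kah. Pairwise stable matching in large economies. *Econometrica* 89 (2021).

[8] M.-O. Haji-Mirsadeghi and A. Khezeli. Stable transports between stationary random measures. *Electron. J. Probab.* 21 (2016), no. 51. arXiv:1504.02965.

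[9] C. Hoffman, A. E. Holroyd and Y. Peres. A stable marriage of Poisson and Lebesgue. *Ann. Probab.* 34 (2006).

[10] A. E. Holroyd and Y. Peres. Extra heads and invariant allocations. *Ann. Probab.* 33 (2005).

[11] M. Huesmann and B. Müller. Transportation of random measures not charging small sets. arXiv:2303.00504.

[12] S. Jackson, A. S. Kechris and A. Louveau. Countable Borel equivalence relations. *J. Math. Log.* 2 (2002).

[13] A. S. Kechris. Countable sections for locally compact group actions. *Ergodic Theory Dynam. Systems* 12 (1992).

[14] A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

[15] A. Khezeli and S. Mellick. On the existence of balancing allocations and factor point processes. arXiv:2303.05137.

[16] G. Last, P. Mörters and H. Thorisson. Unbiased shifts of Brownian motion. *Ann. Probab.* 42 (2014).

[17] G. Last and H. Thorisson. Invariant transports of stationary random measures and mass-stationarity. *Ann. Probab.* 37 (2009).

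[18] G. Last and H. Thorisson. Transportation of diffuse random measures on $\mathbb R^d$. arXiv:2112.13053.

[19] P. Pegon, D. Piazzoli and F. Santambrogio. Full characterization of optimal transport plans for concave costs. *Discrete Contin. Dyn. Syst.* 35 (2015).
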